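\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cR}{\mathcal R}
\allowdisplaybreaks

\title[Quasi-Einstein manifolds with constant scalar curvature]
{Rigidity of compact quasi-Einstein manifolds with constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study compact $m$-quasi-Einstein manifolds with boundary and constant scalar curvature, where $m>1$. We solve the classification problem for these manifolds in dimension five: each of them is a finite quotient of the product of a hemisphere and an Einstein manifold. In arbitrary dimension, we obtain the same conclusion when the maximum set of the potential function has dimension at most three, or is totally geodesic, or has codimension two and trivial normal bundle.
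\end{abstract}
\maketitle

\section{Introduction}

Warped products are one of the main sources of Einstein manifolds, and their bases satisfy an equation which makes sense for any real value of the dimension of the fiber. Let $(M,g)$ be a compact connected $n$-dimensional Riemannian manifold with non-empty boundary. It is called {\it an $m$-quasi-Einstein manifold} if there are a constant $\lambda$ and a smooth function $u$ such that
\begin{equation}\label{1.1}
\nabla^2u=\frac um(\Ric-\lambda g),\qquad u>0\ \text{ in } M\setminus\partial M,\qquad u=0\ \text{ on }\partial M.
\end{equation}
We always assume that $m$ is a real number with $m>1$. For integer $m$, these manifolds are the bases of closed Einstein warped products with fiber $S^m$; see Kim and Kim \cite{kk}, Case, Shu and Wei \cite{csw} and He, Petersen and Wylie \cite{hpw1}. The case $m=1$ corresponds to static metrics, and the limit $m\to\infty$ to gradient Ricci solitons.

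The basic examples are the products $S^d_+(1)\times N^{n-d}$. Here $S^d_+(1)$ is the unit hemisphere, $u$ is its height function, and $N$ is a point or a closed Einstein manifold with Einstein constant $\lambda=m+d-1$. For $d=1$, the hemisphere is the interval $[-\frac\pi2,\frac\pi2]$. We say that $M$ is {\it rigid} if, up to scaling, it is a finite quotient of one of these examples. Rigid manifolds have constant scalar curvature, and the converse is the following problem (cf. \cite{hpw2,crz}).

\vskip2mm\noindent
{\bf Problem}. Is every compact $m$-quasi-Einstein manifold with boundary and constant scalar curvature rigid?
\vskip2mm

He, Petersen and Wylie \cite{hpw2} proved rigidity in dimension three. They also found non-rigid examples in dimension four, which are non-compact and have $\lambda<0$. Costa, Ribeiro and Zhou \cite{crz} showed that the constant scalar curvature has the form
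\begin{equation}\label{1.2}
R=\frac{k(m-n)+n(n-1)}{m+n-k-1}\,\lambda ,
\end{equation}
where $k$ is the dimension of the set $N$ on which $u$ attains its maximum. We call $N$ {\it the focal set}. They also solved the problem in dimension four.

\begin{theorem}[\cite{crz}]
A simply connected compact $4$-dimensional $m$-quasi-Einstein manifold with boundary and constant scalar curvature is rigid.
\end{theorem}

\begin{remark}
For $n=5$, the possible values of $k$ are $0,2,3,4$. The cases $k=0$ and $k=4$ are covered by \cite{hpw2,crz}, and the case $k=3$ was treated by Z. Cao \cite{ca}. As far as we know, the case $k=2$ has remained open.
\end{remark}

We give an affirmative answer in dimension five.

\begin{theorem}\label{five}
A compact $5$-dimensional $m$-quasi-Einstein manifold with boundary and constant scalar curvature is rigid. If it is simply connected, then up to scaling it is isometric to one of
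\begin{enumerate}
\item $S^5_+(1)$,
\item $S^3_+(1)\times S^2\bigl(\sqrt{1/(m+2)}\,\bigr)$,
\item $S^2_+(1)\times S^3\bigl(\sqrt{2/(m+1)}\,\bigr)$,
\item $[-\frac\pi2,\frac\pi2]\times N^4$, where $N^4$ is a closed Einstein manifold with Einstein constant $m$.
\end{enumerate}
\end{theorem}

In fact, only the dimension of the focal set matters in our argument.

\begin{theorem}\label{low}
A compact $n$-dimensional $m$-quasi-Einstein manifold with boundary and constant scalar curvature is rigid if $k\le3$ in \eqref{1.2}.
\end{theorem}

This theorem rests on the following criterion, in which $k$ is arbitrary.

\begin{theorem}\label{tg}
A compact $n$-dimensional $m$-quasi-Einstein manifold with boundary and constant scalar curvature is rigid if and only if its focal set is totally geodesic.
\end{theorem}

\begin{remark}
The corresponding problem for gradient shrinking Ricci solitons is known as H.-D. Cao's conjecture; see \cite{pw,fg,cz}. For such solitons, Li, Li, Ou, Qu, Wu and Zhou \cite{l} proved rigidity when the focal set is totally geodesic. Hor\'acio \cite{ho} treated low-dimensional focal sets by a Bochner identity and settled dimension five. Theorems \ref{five}--\ref{tg} are the counterparts of their results for finite $m$, and the plan of passing through a totally geodesic focal set is due to them. We do not use their theorems. The idea of differentiating a Bochner formula twice and bounding the second derivatives from below by their known components goes back to Peng and Terng \cite{pt}.
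\end{remark}

Finally, a second variation argument for closed geodesics gives a result in codimension two.

\begin{theorem}\label{two}
A compact $n$-dimensional $m$-quasi-Einstein manifold with boundary and constant scalar curvature is rigid if $k=n-2$ and the normal bundle of the focal set is trivial.
\end{theorem}

\begin{remark}
It follows that the problem also has an affirmative answer for simply connected $6$-dimensional manifolds with $b_2=0$. Apart from Theorems \ref{tg} and \ref{two}, we do not settle the cases $4\le k\le n-2$, which first occur for $n=6$.
\end{remark}

\section{Preliminaries}

We use local orthonormal frames and sum over repeated indices. Greek indices run from $1$ to $n$, and symmetric $2$-tensors are identified with endomorphisms. Our conventions are
$$
(\nabla_\alpha\nabla_\beta-\nabla_\beta\nabla_\alpha)V_\gamma=R_{\alpha\beta\gamma\delta}V_\delta,\quad
\Ric_{\beta\delta}=R_{\alpha\beta\alpha\delta},\quad
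\cR(h)_{\alpha\beta}=R_{\alpha\gamma\beta\delta}h_{\gamma\delta}.
$$

From now on, the scalar curvature is constant. Put
$$
P=\frac1m(\lambda g-\Ric),\qquad d=\tr P .
$$
Then $\nabla^2u=-uP$, $\dv P=0$ and $d$ is constant. The divergence of the first equation gives $P\nabla u=\kappa\nabla u$ with $\kappa=(\lambda-d)/(m-1)$. Hence $|\nabla u|^2+\kappa u^2$ is constant. By the Hopf lemma this constant is positive, and evaluation at a maximum point of $u$ gives $\kappa>0$. After scaling $g$ and $u$, we have
\begin{equation}\label{2.1}
|\nabla u|^2+u^2=1,\qquad P\nabla u=\nabla u,\qquad \lambda=m+d-1 .
\end{equation}
The divergence of $P\nabla u=\nabla u$ yields $|P|^2=d$.

The first equation in \eqref{2.1} says that $u$ is transnormal. We use the following known facts (Wang \cite{w}; see also \cite{hpw2,crz}).
\begin{itemize}
\item $N=\{u=1\}$ is a closed connected submanifold, and $r=\arccos u$ is the distance to $N$.
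\item The normal exponential map is a diffeomorphism from the normal disc bundle of radius $\frac\pi2$ onto $M$.
\item The metric is real analytic in harmonic coordinates in the interior of $M$ (\cite{hpw1}).
\end{itemize}
Along $N$, the tensor $P=\frac12\nabla^2r^2$ is the orthogonal projection onto the normal space. Thus $d=n-k\ge1$ and $\lambda>0$. On $M\setminus N$, we have
\begin{equation}\label{2.2}
\nabla^2r=\cot r\,(P-dr\otimes dr).
\end{equation}

Define
$$
Q=g-P,\qquad w=\nabla\log u=-\tan r\,\nabla r,\qquad z=\tr Q^3-k .
$$
Then
\begin{equation}\label{2.3}
\Ric=(d-1)g+mQ,\quad \tr Q=|Q|^2=k,\quad \dv Q=0,\quad Qw=0 .
\end{equation}
Since $\nabla w=-P-w\otimes w$, differentiation of $Qw=0$ gives
\begin{equation}\label{2.4}
w_\delta\nabla_\alpha Q_{\beta\delta}=(Q-Q^2)_{\alpha\beta}.
\end{equation}

\begin{lemma}
In the interior of $M$, we have
\begin{gather}
\nabla_\gamma Q_{\alpha\beta}-\nabla_\beta Q_{\alpha\gamma}
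=R_{\gamma\beta\alpha\delta}w_\delta+w_\gamma P_{\alpha\beta}-w_\beta P_{\alpha\gamma},\label{2.5}\\
\Delta Q+(m+2)\nabla_wQ=2\lambda Q-2\cR(Q),\label{2.6}\\
\tfrac12|\nabla Q|^2=\langle\cR(Q),Q\rangle-\lambda k.\label{2.7}
\end{gather}
The vector field $Y_\gamma=Q_{\alpha\beta}\nabla_\beta Q_{\alpha\gamma}$ satisfies
\begin{equation}\label{2.8}
\dv Y=\nabla_\gamma Q_{\alpha\beta}\nabla_\beta Q_{\alpha\gamma}-\tfrac12|\nabla Q|^2+mz,
\qquad \langle Y,\nabla r\rangle=z\cot r .
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{2.5} is the Ricci identity for $\nabla u$. Since $\dv Q=0$, we also have
\begin{equation}\label{2.9}
\nabla_\gamma\nabla_\beta Q_{\alpha\gamma}=\bigl(\Ric\cdot Q-\cR(Q)\bigr)_{\alpha\beta}.
\end{equation}
The contracted Bianchi identity and \eqref{2.4} give
$$
w_\delta\nabla_\gamma R_{\gamma\beta\alpha\delta}=m(QP-\nabla_wQ)_{\alpha\beta}.
$$
Hence, applying $\nabla_\gamma$ to \eqref{2.5}, we obtain
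\begin{align*}
\Delta Q+\cR(Q)-\Ric\cdot Q={}&m(QP-\nabla_wQ)+\cR(P)+\cR(w\otimes w)\\
&-(d+|w|^2)P-\nabla_wQ+P^2+w\otimes w .
\end{align*}
Contraction of \eqref{2.5} with $w_\gamma$ gives
$$
\cR(w\otimes w)=QP-\nabla_wQ+|w|^2P-w\otimes w .
$$
Now \eqref{2.6} follows from $\cR(P)=\Ric-\cR(Q)$ and
$$
\Ric\cdot Q+mQP=\Ric-(d-1)P=\lambda Q .
$$
Since $|Q|^2$ is constant, \eqref{2.6} implies \eqref{2.7}. Finally, \eqref{2.8} follows from \eqref{2.9}, \eqref{2.7}, $\langle\Ric,Q^2\rangle=\lambda k+mz$ and \eqref{2.4}.
\end{proof}

\section{An integral inequality on the focal set}

This section is devoted to the following theorem.

\begin{theorem}\label{thm3}
If $k\le3$, then the focal set $N$ is totally geodesic.
\end{theorem}

\begin{remark}
Outline of the proof. We take the Laplacian of \eqref{2.7} and evaluate it on $N$. The Bianchi identities turn all derivatives of the curvature into derivatives tangent to $N$, which can be integrated by parts. In the resulting inequality, the Weyl part of the tangential curvature enters through a single term $\Phi$. This part vanishes for $k\le3$.
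\end{remark}

Along $N$, the indices $i,j,l,p$ are tangent and $a,b,c$ are normal. Let $A^a_{ij}=\langle\nabla_{e_i}e_j,e_a\rangle$ be the second fundamental form. We put
\begin{gather*}
B=A^aA^a,\qquad \sigma_{ab}=\tr(A^aA^b),\qquad \tau=\tr(A^aA^bA^aA^b),\\
G^{ab}=A^aA^b+A^bA^a,\qquad H^{ab}=A^aA^b-A^bA^a,\\
Z_{lijp}=A^a_{li}A^a_{jp}+A^a_{lj}A^a_{ip}+A^a_{lp}A^a_{ij}.
\end{gather*}
Norms and inner products are sums over all indices, so that
\begin{equation}\label{3.1}
|G|^2=2|B|^2+2\tau,\qquad |H|^2=2|B|^2-2\tau,\qquad |Z|^2=3|\sigma|^2+6\tau .
\end{equation}
For the curvature tensor of $M$, we write
\begin{gather*}
R_{aibj}=S^{ab}_{ij}+\Omega^{ab}_{ij},\qquad C^a_{ijl}=R_{aijl},\qquad v^a_j=R_{aljl},\\
R_{iljl}=\lambda\delta_{ij}+D_{ij},\qquad \Phi=R_{iljp}A^a_{ij}A^a_{lp}.
\end{gather*}
Here $\Omega^{ab}_{ij}=\frac12R_{abij}$, and $S^{ab}_{ij}$ is symmetric in $a,b$ and in $i,j$. Since $\Ric_{ij}=\lambda\delta_{ij}$ on $N$, we have $D=-S^{aa}$. Derivatives of $A$, $C$ and $v$ are taken with the induced connections on $N$.

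\begin{lemma}\label{lem31}
On $N$, the tensor $T_{\gamma\alpha\beta}=\nabla_\gamma Q_{\alpha\beta}$ is totally symmetric, and
$$
T_{ija}=A^a_{ij},\qquad T_{ijl}=T_{iab}=T_{abc}=0 .
$$
Moreover,
\begin{gather}
\tr A^a=0,\qquad \tr S^{ab}=-\tfrac32\sigma_{ab},\qquad \tr D=\tfrac32|A|^2,\label{3.2}\\
|\nabla^2Q|^2\ge|Z|^2+4|\nabla A|^2+6|G|^2+8\langle G,S\rangle+6|S|^2+2|\Omega|^2.\label{3.3}
\end{gather}
\end{lemma}

\begin{proof}
On $N$, we have $w=0$ and $\nabla w=-P$. The symmetry of $T$ follows from \eqref{2.5}. Since $Q$ is the projection onto $TN$ along $N$, tangential differentiation gives $T_{ija}$, $T_{ijl}$ and $T_{iab}$. The derivative of \eqref{2.4} in the direction $e_c$ gives $-T_{abc}=T_{cab}$, so $T_{abc}=0$. From $\langle Q,\nabla_aQ\rangle=0$, we get $\tr A^a=0$.

Differentiating $T$ along $N$, we find
$$
\nabla_lT_{ijp}=-Z_{lijp},\qquad \nabla_lT_{ija}=\nabla_lA^a_{ij},\qquad \nabla_lT_{iab}=G^{ab}_{li}.
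$$
The Ricci identity then gives
$$
\nabla_a\nabla_lQ_{ij}=\nabla_lA^a_{ij},\qquad
\nabla_a\nabla_lQ_{bj}=G^{ab}_{lj}+R_{albj}.
$$
The derivative of \eqref{2.5} in the direction $e_a$ gives
$$
\nabla_a\nabla_bQ_{ij}=\nabla_a\nabla_jQ_{ib}+R_{aibj}=(G+2S)^{ab}_{ij}.
$$
Therefore
$$
|\nabla^2Q|^2\ge|Z|^2+4|\nabla A|^2+3|G|^2+2|G+S+\Omega|^2+|G+2S|^2,
$$
which is \eqref{3.3}. Finally, $\nabla_a\nabla_b|Q|^2=0$ reads $\tr(G+2S)^{ab}+\sigma_{ab}=0$. This proves the rest of \eqref{3.2}.
\end{proof}

\begin{proposition}\label{prop31}
For any $k\ge1$, we have
\begin{equation}\label{3.4}
\begin{aligned}
\int_N\Bigl\{&5|C|^2-2|v|^2+(2-4\lambda)|A|^2+\frac{71}4|B|^2+\frac{33}4\tau-\frac{13}2|\sigma|^2\\
&+6|D|^2-22\langle B,D\rangle-10\Phi\Bigr\}\le0 .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1: the Laplacian of \eqref{2.7}.}
All the computations are made on $N$. Write $T_\gamma=\nabla_\gamma Q$ and
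$$
K=R_{ijij},\qquad J=\langle(\nabla_\gamma\cR)(Q),T_\gamma\rangle,\qquad \Theta=\langle\cR(T_\gamma),T_\gamma\rangle .
$$
By \eqref{2.5}, the tensor $\nabla_\gamma\Ric_{\alpha\beta}-\nabla_\beta\Ric_{\alpha\gamma}$ vanishes on $N$, and hence so do its tangential derivatives. In particular, the curvature tensor is divergence free at the points of $N$. Commuting derivatives, we get
$$
\tfrac12\Delta|\nabla Q|^2=|\nabla^2Q|^2+\langle T,\nabla\Delta Q\rangle
+\Ric_{\gamma\delta}\langle T_\gamma,T_\delta\rangle-4\Theta .
$$
We have $|T|^2=3|A|^2$ and $P_{\gamma\delta}\langle T_\gamma,T_\delta\rangle=|A|^2$. Thus the Ricci term equals $(3\lambda-m)|A|^2$, and \eqref{2.6} gives
$$
\langle T,\nabla\Delta Q\rangle=(m+2+6\lambda)|A|^2-2J-2\Theta .
$$
Hence
\begin{equation}\label{3.5}
\tfrac12\Delta|\nabla Q|^2=|\nabla^2Q|^2+(9\lambda+2)|A|^2-2J-6\Theta .
\end{equation}

On the other hand, by \eqref{2.6},
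\begin{equation}\label{3.6}
\Delta\langle\cR(Q),Q\rangle=(\Delta R)_{ijij}+4J+2\Theta+4\lambda K-4|\cR(Q)|^2 .
\end{equation}
We use the standard formula for the Laplacian of the curvature tensor (\cite[Lemma 7.2]{ha}). For tangent indices, the second derivatives of $\Ric$ in that formula vanish by the observation above. What remains is
$$
(\Delta R)_{ijij}=2\lambda K-2|\cR(Q)|^2-2R_{\alpha i\beta j}R_{\alpha i\beta j}+4R_{\alpha i\beta j}R_{\alpha j\beta i}.
$$
If $\alpha$ or $\beta$ is tangent, the last two sums cancel by the first Bianchi identity. If both are normal, they contribute $2|S|^2-6|\Omega|^2$. Since \eqref{3.5} and \eqref{3.6} are equal,
\begin{equation}\label{3.7}
|\nabla^2Q|^2+(9\lambda+2)|A|^2=6J+8\Theta+2|S|^2-6|\Omega|^2+6\lambda K-6|\cR(Q)|^2 .
\end{equation}

{\it Step 2: the right-hand side of \eqref{3.7}.}
The tangential, mixed and normal blocks of $\cR(Q)$ are $\lambda I+D$, $v$ and $-\frac32\sigma$. By \eqref{3.2},
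\begin{equation}\label{3.8}
6\lambda K-6|\cR(Q)|^2=-9\lambda|A|^2-6|D|^2-12|v|^2-\tfrac{27}2|\sigma|^2 .
\end{equation}
Since $A^aA^b=\frac12(G+H)^{ab}$, Lemma \ref{lem31} gives
\begin{equation}\label{3.9}
\Theta=\Phi+2(A^aA^b)_{jl}(R_{abjl}-R_{albj})=\Phi+3\langle H,\Omega\rangle-\langle G,S\rangle .
\end{equation}

By the second Bianchi identity,
$$
J=A^a_{ij}(\nabla_aR_{iljl}+2\nabla_iR_{aljl})=A^a_{ij}(3\nabla_iR_{aljl}-\nabla_lR_{aijl}).
$$
The derivatives on $M$ and on $N$ are related by
$$
\nabla_pR_{aijl}=\nabla_pC^a_{ijl}+A^a_{pp'}R_{p'ijl}-A^b_{pi}R_{abjl}-A^b_{pj}R_{aibl}-A^b_{pl}R_{aijb},
$$
where $p'$ is tangent. Therefore
\begin{align*}
A^a_{ij}\nabla_iR_{aljl}&=A^a_{ij}\nabla_iv^a_j+\lambda|A|^2+\langle B,D\rangle+\tfrac32|\sigma|^2
+\tfrac12\langle G,S\rangle-\tfrac32\langle H,\Omega\rangle,\\
A^a_{ij}\nabla_lR_{aijl}&=A^a_{ij}\nabla_lC^a_{ijl}-\Phi-\tfrac12\langle G,S\rangle-\tfrac32\langle H,\Omega\rangle .
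\end{align*}
The Codazzi equations give $C^a_{ijl}=\nabla_jA^a_{il}-\nabla_lA^a_{ij}$ and $v^a_j=-\nabla_lA^a_{jl}$. Integrating by parts, we obtain
\begin{equation}\label{3.10}
\begin{aligned}
\int_NJ=\int_N\Bigl\{&3|v|^2-\tfrac12|C|^2+3\lambda|A|^2+3\langle B,D\rangle+\tfrac92|\sigma|^2\\
&+2\langle G,S\rangle-3\langle H,\Omega\rangle+\Phi\Bigr\}.
\end{aligned}
\end{equation}
Substituting \eqref{3.3} and \eqref{3.8}--\eqref{3.10} into \eqref{3.7}, we arrive at
\begin{equation}\label{3.11}
\begin{aligned}
0\ge\int_N\Bigl\{&4|\nabla A|^2+3|C|^2-6|v|^2+2|A|^2+|Z|^2\\
&+6|G|^2+4\langle G,S\rangle+4|S|^2+8|\Omega|^2-6\langle H,\Omega\rangle\\
&+6|D|^2-18\langle B,D\rangle-\tfrac{27}2|\sigma|^2-14\Phi\Bigr\}.
\end{aligned}
\end{equation}

{\it Step 3: elimination of $\nabla A$.}
Let $R^N$ and $F$ be the curvature tensors of $N$ and of its normal bundle. Integration by parts gives
$$
\int_N\Bigl\{\tfrac12|C|^2-|\nabla A|^2+|v|^2\Bigr\}
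=\int_N\Bigl\{\langle\Ric^N,B\rangle-R^N_{iljp}A^a_{ij}A^a_{lp}-\tfrac12\langle F,H\rangle\Bigr\}.
$$
By the Gauss and Ricci equations,
$$
\Ric^N=\lambda I+D-B,\qquad R^N_{iljp}A^a_{ij}A^a_{lp}=\Phi+|\sigma|^2-\tau,\qquad F=2\Omega+H .
$$
Using \eqref{3.1}, we find
$$
\int_N|\nabla A|^2=\int_N\Bigl\{\tfrac12|C|^2+|v|^2-\lambda|A|^2-\langle B,D\rangle+\Phi+|\sigma|^2+\langle H,\Omega\rangle+|H|^2\Bigr\}.
$$
We insert this into \eqref{3.11} and use
$$
6|G|^2+4\langle G,S\rangle+4|S|^2\ge5|G|^2,\qquad
8|\Omega|^2-2\langle H,\Omega\rangle+4|H|^2\ge\tfrac{31}8|H|^2 .
$$
By \eqref{3.1},
$$
|Z|^2+5|G|^2+\tfrac{31}8|H|^2-\tfrac{19}2|\sigma|^2=\tfrac{71}4|B|^2+\tfrac{33}4\tau-\tfrac{13}2|\sigma|^2,
$$
and \eqref{3.4} follows.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm3}}.
For $k\le1$, the assertion follows from $\tr A^a=0$. Let $k=2$ or $3$. The Cauchy--Schwarz inequality gives $|v|^2\le\frac{k-1}2|C|^2$, so $5|C|^2-2|v|^2\ge0$.

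A trace-free symmetric matrix $X$ of order $2$ or $3$ satisfies $\tr X^4=\frac12(\tr X^2)^2$. Taking $X=\xi_aA^a$ and averaging over standard Gaussian variables $\xi_a$, we obtain $2|B|^2+\tau=\frac12|A|^4+|\sigma|^2$. Hence
\begin{equation}\label{3.12}
\frac{71}4|B|^2+\frac{33}4\tau-\frac{13}2|\sigma|^2=\frac54|B|^2+\frac{33}8|A|^4+\frac74|\sigma|^2 .
\end{equation}
The components $R_{iljp}$ form an algebraic curvature tensor on $TN$. Its Ricci tensor is $\lambda I+D$, and its scalar curvature is $K=k\lambda+\frac32|A|^2$.

\vskip1mm\noindent
Case (1): $k=2$. Then $D=\frac34|A|^2I$ and $\Phi=-\frac K2|A|^2$, so that
$$
6|D|^2-22\langle B,D\rangle-10\Phi=10\lambda|A|^2-\tfrac94|A|^4 .
$$
By \eqref{3.12}, the integrand in \eqref{3.4} is at least $(6\lambda+2)|A|^2+\frac{15}8|A|^4$.

\vskip1mm\noindent
Case (2): $k=3$. An algebraic curvature tensor in dimension three is determined by its Ricci tensor, which gives
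$$
\Phi=\tfrac K2|A|^2-2\langle\lambda I+D,B\rangle=-\tfrac\lambda2|A|^2+\tfrac34|A|^4-2\langle B,D\rangle .
$$
Write $D=\frac12|A|^2I+D^\circ$ and $B=\frac13|A|^2I+B^\circ$, with $D^\circ$ and $B^\circ$ trace free. Then
\begin{align*}
6|D|^2-22\langle B,D\rangle-10\Phi
&=5\lambda|A|^2-4|A|^4+6|D^\circ|^2-2\langle B^\circ,D^\circ\rangle\\
&\ge5\lambda|A|^2-4|A|^4-\tfrac16|B|^2 .
\end{align*}
By \eqref{3.12}, the integrand in \eqref{3.4} is at least $(\lambda+2)|A|^2+\frac18|A|^4$.

\vskip1mm
Since $\lambda>0$, we conclude in both cases that $A\equiv0$.
\hfill$\square$

\section{Proof of Theorem \ref{tg}}

The focal set of a rigid manifold is clearly totally geodesic. For the converse, we first show that $Q$ is parallel.

\begin{proposition}\label{prop41}
If $N$ is totally geodesic, then $\nabla Q\equiv0$ on $M$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{lem31}, $\nabla Q$ vanishes on $N$. By analyticity, it does not vanish to infinite order along $N$. Hence there is a largest integer $s\ge2$ such that $\nabla Q=O(r^{s-1})$. We will show that the leading term of $\nabla Q$ is zero.

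{\it Step 1: the leading term.}
We extend adapted frames on $N$ by parallel transport along the normal geodesics, and use Fermi coordinates $x=(x_a)$ on the normal spaces. Write $\partial_a=\partial/\partial x_a$. If a tensor is $O(r^e)$, then its derivative $\nabla_i$ is $O(r^e)$, and $\nabla_a$ agrees with $\partial_a$ on its components up to $O(r^e)$. We have
$$
\nabla_\gamma Q_{\alpha\beta}=t_{\gamma\alpha\beta}+O(r^s),\qquad Q=Q_0+q+O(r^{s+1}).
$$
Here $t$ is a homogeneous polynomial of degree $s-1$ in $x$ with coefficients depending on the point of $N$, the constant matrix $Q_0$ is the projection onto the tangent indices, and $q_{\alpha\beta}=\frac1sx_at_{a\alpha\beta}$. Denote the tangential and normal blocks of $q$ by $q^T$ and $q^\perp$.

In the Ricci identity for $(\nabla_a\nabla_\gamma-\nabla_\gamma\nabla_a)Q$, the diagonal blocks of the curvature term are $O(r^s)$, and its $(b,i)$ entry is $R_{a\gamma bi}+O(r^s)$. With the convention $\partial_l=0$ for tangent $l$, this yields
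\begin{gather}
t_{lij}=t_{lab}=0,\qquad t_{aij}=\partial_aq_{ij},\qquad t_{abc}=\partial_aq_{bc},\label{4.1}\\
R_{a\gamma bi}=\partial_at_{\gamma bi}-\partial_\gamma t_{abi}+O(r^{s-1}).\notag
\end{gather}
Since $w_i=0$, $w_a=-x_a\tan r/r$ and $P_{\gamma i}=O(r^s)$, formula \eqref{2.5} gives
$$
\nabla_bQ_{\gamma i}-\nabla_iQ_{\gamma b}=x_aR_{a\gamma bi}+O(r^s).
$$
Taking $\gamma=l$ and $\gamma=c$, we obtain
\begin{align}
\partial_bq_{li}&=t_{ibl}+(s-1)t_{lbi},\label{4.2}\\
t_{bci}&=(s-1)t_{cbi}-x_a\partial_ct_{abi}.\label{4.3}
\end{align}
Put
$$
\eta_{lbi}=\tfrac12(t_{lbi}-t_{ibl}),\qquad \mu_{abi}=\tfrac12(t_{abi}-t_{bai}).
$$
By \eqref{4.2},
\begin{equation}\label{4.4}
t_{lbi}=\tfrac1s\partial_bq_{li}+\eta_{lbi}.
\end{equation}
The constancy of $|Q|^2$ gives $\tr q^T=0$, so $t_{lbl}=0$. Then $\dv Q=0$, $Qw=0$ and \eqref{2.4} imply
\begin{equation}\label{4.5}
\partial_bq_{ab}=0,\qquad x_bq_{ab}=0,\qquad x_bt_{abi}=0 .
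\end{equation}
For the last equation, we used that the mixed block of $Q-Q^2$ is $O(r^{s+1})$.

{\it Step 2: integration of \eqref{2.8}.}
The polynomial $y^3-\frac32y^2$ has critical points at $y=0$ and $y=1$. Applying it to the eigenvalues of $Q$ and using $\tr Q^2=k$, we get
$$
z=\tfrac32\bigl(|q^T|^2-|q^\perp|^2\bigr)+O(r^{2s+1}).
$$
Put $X=\partial_aq_{bc}\,\partial_bq_{ac}$. By \eqref{4.1} and \eqref{4.4},
$$
t_{\gamma\alpha\beta}t_{\beta\alpha\gamma}-\tfrac12|t|^2
=X-\tfrac12|\partial q^\perp|^2+\Bigl(\frac2s-\frac12\Bigr)|\partial q^T|^2-2|\mu|^2-2|\eta|^2 .
$$
Let $\nu=2s+d-2$, and let $\Sigma$ be the unit normal bundle of $N$. We integrate \eqref{2.8} over $\{r\le\rho\}$, divide by $\rho^\nu$ and let $\rho\to0$. The term $mz$ is of higher order, and we obtain
\begin{equation}\label{4.6}
\begin{aligned}
\frac{3\nu}2\int_\Sigma\bigl(|q^T|^2-|q^\perp|^2\bigr)
=\int_\Sigma\Bigl\{&X-\tfrac12|\partial q^\perp|^2+\Bigl(\frac2s-\frac12\Bigr)|\partial q^T|^2\\
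&-2|\mu|^2-2|\eta|^2\Bigr\}.
\end{aligned}
\end{equation}

{\it Step 3: estimates on the unit spheres.}
By \eqref{4.5}, $X=\partial_a(q_{bc}\partial_bq_{ac})$ and $x_aq_{bc}\partial_bq_{ac}=-|q^\perp|^2$. The divergence theorem on the unit balls and homogeneity give
$$
\int_\Sigma X=-\nu\int_\Sigma|q^\perp|^2 .
$$
Expanding the square of $\partial_aq_{bc}+\partial_bq_{ca}+\partial_cq_{ab}$ gives $|\partial q^\perp|^2\ge-2X$. Therefore
$$
\int_\Sigma\bigl(X-\tfrac12|\partial q^\perp|^2\bigr)\le-2\nu\int_\Sigma|q^\perp|^2 .
$$
On each unit sphere, $q^T$ is a sum of spherical harmonics of degree at most $s$. Hence
$$
\int_\Sigma|\partial q^T|^2\le\bigl(s^2+s(s+d-2)\bigr)\int_\Sigma|q^T|^2=s\nu\int_\Sigma|q^T|^2 .
$$
Since $s\ge2$, the corresponding term in \eqref{4.6} is at most $\nu\int_\Sigma|q^T|^2$. We conclude that
$$
\int_\Sigma\Bigl\{\frac\nu2|q^T|^2+\frac\nu2|q^\perp|^2+2|\mu|^2+2|\eta|^2\Bigr\}\le0 .
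$$
Thus $q^T$, $q^\perp$, $\mu$ and $\eta$ vanish. By \eqref{4.1} and \eqref{4.4}, the only components of $t$ which may be non-zero are the $t_{abi}$, and they are symmetric in $a,b$. Then \eqref{4.5} gives $x_at_{abi}=0$, so $x_a\partial_ct_{abi}=-t_{cbi}$. Now \eqref{4.3} becomes $(s-1)t_{cbi}=0$. Hence $t=0$, which contradicts the choice of $s$.
\end{proof}

\noindent{\it Proof of Theorem \ref{tg}}.
Assume that $N$ is totally geodesic. By Proposition \ref{prop41}, $P$ and $Q$ are complementary parallel projections, so the interior of $M$ is locally a Riemannian product. In particular, the normal bundle of $N$ is flat, and $\Ric^N=\lambda g_N$ by \eqref{2.3}. As $\lambda>0$, either $N$ is a point, or $k\ge2$ and $\pi_1(N)$ is finite by the Myers theorem.

By \eqref{2.2}, the $N$-Jacobi fields along a normal geodesic which are orthogonal to it are spanned by the fields $e_i$ and $\sin r\,e_a$. Hence, in a parallel trivialization of the normal bundle,
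$$
g=dr^2+\sin^2r\,g_{S^{d-1}}+g_N,\qquad 0\le r\le\tfrac\pi2 .
$$
Therefore $M=(S^d_+(1)\times\widetilde N)/\pi_1(N)$, where $\widetilde N$ is the universal cover of $N$ and $\pi_1(N)$ acts on the hemisphere by the normal holonomy. Since $u=\cos r$, $M$ is rigid.
\hfill$\square$

\section{Proofs of Theorems \ref{five}, \ref{low} and \ref{two}}

\noindent{\it Proof of Theorem \ref{low}}.
Combine Theorems \ref{thm3} and \ref{tg}.
\hfill$\square$

\vskip2mm
\noindent{\it Proof of Theorem \ref{five}}.
If $k\le3$, then $M$ is rigid by Theorem \ref{low}. If $k=4$, then $|P|^2=1$ and $P\nabla r=\nabla r$ force $P=dr\otimes dr$. By \eqref{2.2}, all level sets of $r$ are totally geodesic, and hence so is $N$. Theorem \ref{tg} applies.

If $M$ is simply connected, so is $N$, and $M=S^{5-k}_+(1)\times N^k$ with $k\ne1$ and $\Ric^N=(m+4-k)g_N$. For $k=2,3$, the Einstein manifold $N$ is a round sphere. This gives the list.
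\hfill$\square$

\vskip2mm
\noindent{\it Proof of Theorem \ref{two}}.
Here $d=2$ and $\lambda=m+1$. We identify the level sets of $r$ with $\Sigma=N\times S^1$, and denote their metrics by $g_r$ and the angular variable by $\theta$. On $T\Sigma$, we have $\tr P=|P|^2=1$, and the shape operator is $L=\cot r\,P$. The Gauss and Riccati equations give
$$
\nabla_{\partial_r}L=\Ric_{g_r}-\cot^2r\,P-\lambda I+mP .
$$
For a fixed vector $V$ tangent to $\Sigma$, put $e=V/|V|$ and $p=\langle Pe,e\rangle$, so that $|p|\le|Pe|\le1$. Then $\partial_r|V|=p\cot r\,|V|$ and
\begin{equation}\label{5.1}
\begin{aligned}
\frac{\partial_r^2|V|}{|V|}&=\Ric_{g_r}(e,e)+\cot^2r\,(2|Pe|^2-p^2-p)-\lambda(1-p)-p\\
&\le\Ric_{g_r}(e,e)+(3\cot^2r-\lambda)(1-p)-p .
\end{aligned}
\end{equation}
In particular, $|\partial_\theta|/\sin r$ is non-increasing in $r$. It tends to $1$ as $r\to0$.

For $j\ge1$, let $\ell_j(r)$ be the least $g_r$-length of a loop along which $\theta$ has degree $j$, and put $\psi_j=\ell_j/(j\sin r)$. Then
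\begin{equation}\label{5.2}
\frac{2\pi}{\sin r\,\max_\Sigma|d\theta|_{g_r}}\le\psi_j\le\psi_1\le2\pi,\qquad \psi_{2j}\le\psi_j .
\end{equation}
Hence $\psi=\lim_{i\to\infty}\psi_{2^i}$ exists. The left-hand side of \eqref{5.2} tends to $2\pi$ as $r\to0$, and so does $\psi$.

Fix $r_0\in(0,\frac\pi2)$ and a closed geodesic $\gamma$ realizing $\ell_j(r_0)$. Diagonalize its normal holonomy over $\mathbb C$, with eigenvalues $e^{\sqrt{-1}\,\vartheta}$, $|\vartheta|\le\pi$. Multiplying the parallel eigenvector fields by linear phases, we obtain $n-2$ periodic complex normal fields. The second variation inequality for their real and imaginary parts gives
$$
\int_\gamma\Ric_{g_{r_0}}(\gamma',\gamma')\le\frac{(n-2)\pi^2}{\ell_j(r_0)} .
$$
Write the $g_r$-length of $\gamma$ as $j\sin r\,\varphi(r)$. Then $\psi_j\le\varphi$, with equality at $r_0$. Integration of \eqref{5.1} along $\gamma$ yields, at $r=r_0$,
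$$
\varphi''+(5\cot r-m\tan r)\varphi'\le\frac{(n-2)\pi^2}{j\,\ell_j\sin r}.
$$
By \eqref{5.2}, the right-hand side tends to zero locally uniformly as $j\to\infty$.

Introduce the variable $y$ by $dy=\sin^{-5}r\,\cos^{-m}r\,dr$. It ranges over $\mathbb R$ because $m>1$. On each compact interval, the continuous function $\psi_j$ has at every point an upper support function with $d^2\varphi/dy^2\le\varepsilon_j$, where $\varepsilon_j\to0$. Therefore $\psi$ is concave in $y$. Being bounded on $\mathbb R$, it is constant, and so $\psi\equiv2\pi$.

It follows that every circle fiber has length at least $2\pi\sin r$. Thus $|\partial_\theta|=\sin r$ everywhere, that is, $p=1$ for $V=\partial_\theta$. Since $|P|^2=1$ on $T\Sigma$, we get $P^2=P$ and $Q^2=Q$ on $M$. Hence $Q(\nabla Q)Q=0$, and Lemma \ref{lem31} gives $A\equiv0$. By Theorem \ref{tg}, $M$ is rigid.
\hfill$\square$

\end{document}
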